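# The exponential rate in Sobolev's cubature problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how many nodes are needed to integrate a function of $n$ variables with $m$ square-integrable derivatives, when the nodes and weights can be chosen freely. If $2m/n$ is one of $3,7,15,\dots$, we determine the optimal asymptotic constant up to a factor polynomial in $n$. For the other fixed ratios $2m/n\ge3$, our bounds differ by a further factor of at most $2^{n^2/(8m)}$. Our formulas have weights of both signs. In high dimensions they need exponentially fewer nodes than any lattice formula or any formula with nonnegative weights.

**Contents**

1. Introduction
2. Lattices, schemes, and mean values
3. Main theorems
4. Cancelling one frequency
5. Cancelling many frequencies
6. Lattices and nonnegative weights
7. Remaining questions

Appendix A. From schemes to formulas

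References

## 1. Introduction

Sobolev's cubature problem is to integrate a smooth function as accurately as possible from a given number of its values. We treat the periodic version. Fix a real number $m>n/2$, and consider the functions $f$ on $\mathbb R^n/\mathbb Z^n$ with
$$\sum_{k\in\mathbb Z^n}|k|^{2m}|\widehat f(k)|^2\le1 .$$
A *cubature formula* approximates $\int f$ by $\sum_j c_jf(x_j)$, with *nodes* $x_j$ and real *weights* $c_j$. Its worst-case error $e$ is finite only if $\sum_jc_j=1$, and in that case
$$e^2=\sum_{k\ne0}\frac{|S(k)|^2}{|k|^{2m}},\qquad S(k)=\sum_jc_je^{2\pi i\langle k,x_j\rangle}. \tag{1.1}$$

Let $e_N$ be the infimum of $e$ over formulas with at most $N$ nodes. It has long been known that $e_N$ has order $N^{-m/n}$, so the problem is to find the constant. We set
$$\underline\nu(n,m)=\liminf_{N\to\infty}Ne_N^{n/m},\qquad \overline\nu(n,m)=\limsup_{N\to\infty}Ne_N^{n/m}.$$
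Thus error $\varepsilon$ costs between about $\underline\nu\,\varepsilon^{-n/m}$ and $\overline\nu\,\varepsilon^{-n/m}$ nodes. See [N] for a survey of open problems about asymptotic constants in numerical integration.

Sobolev [So], [SV] and his school (see, for example, [P]) developed a theory of formulas whose nodes lie on a lattice. The best constant that lattices give is
$$\nu_{\rm lat}(n,m)=\min_\Lambda\Big(\sum_{\xi\in\Lambda\setminus\{0\}}|\xi|^{-2m}\Big)^{n/(2m)},$$
where $\Lambda$ runs over lattices of covolume $1$ and the nodes lie on a scaled copy of the dual of $\Lambda$. For large $m$, finding this minimum amounts to finding a densest lattice packing. In dimensions $8$ and $24$ it is attained by $E_8$ and the Leech lattice [CKMRV]. In high dimensions even its exponential order is unknown.

This theory leaves two questions. Are lattices optimal among all formulas? If not, what is the true constant? One might expect the second question to be at least as hard as sphere packing. We show that in high dimensions it can have an explicit answer.

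Let $V_n$ be the volume of the unit ball in $\mathbb R^n$, and put
$$p=\frac{2m}{n},\qquad \kappa(p)=\frac12\left(\frac{(p+1)^{p+1}}{p^p}\right)^{1/(2p)}.$$
We prove that when $p+1$ is a fixed power of two and $p\geq 3$, both $\underline\nu$ and $\overline\nu$ equal $V_n\kappa(p)^n$ up to factors polynomial in $n$. Table 1 lists the first cases. We know of no published determination of this rate for any $p>1$.

| $p=2m/n$ | 3 | 7 | 15 | 31 | $p\to\infty$ |
|---|---|---|---|---|---|
| $\kappa(p)$ | 0.7274 | 0.6201 | 0.5664 | 0.5372 | 0.5 |

*Table 1. The limit of $(\overline\nu/V_n)^{1/n}$ as $n\to\infty$.*

For comparison, lattices cannot achieve a base below $0.757$, and formulas with nonnegative weights cannot achieve one below $0.735$. No lattices are known to achieve any base below $1$. The answer to the first question is therefore negative in high dimensions, for every $m\ge3n/2$. A simpler argument shows that it is negative in every dimension $n\ge4$ once $m$ is large.

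Our results are incomplete in three respects. For $p\ge3$ with $p+1$ not a power of two, an exponential gap remains, of size at most $2^{n/(4p)}$. We do not match the lower bound for $1<p<3$. We also do not decide whether lattices are optimal in dimensions $2$ and $3$.

The lower bound combines the classical rank argument for cubature [St] with a Hilbert–Schmidt estimate in the manner of Welch [W]. Closely related bounds for arbitrary weights appear in [HKNV]. The main work is the construction. Signed combinations of lattice rules go back to Smolyak [Sm], and Hinrichs and Novak [HN] used his method to approach the classical lower bounds for fixed polynomial degree. Our combinations are organized differently. We start with a random lattice and cancel each of its harmful frequencies by a much sparser lattice, whose own frequencies all lie farther from the origin. We then repeat this step a bounded number of times.

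## 2. Lattices, schemes, and mean values

We write $|\Gamma|$ for the covolume of a lattice $\Gamma$, and $\Gamma^*$ for its dual. For $w\in\mathbb R^n$, Poisson summation gives the identity of tempered distributions
$$\frac1{|\Gamma|}\sum_{x\in\Gamma^*}e^{2\pi i\langle w,x\rangle}\delta_x=\sum_{\zeta\in w+\Gamma}e^{2\pi i\langle\zeta,x\rangle}. \tag{2.1}$$
The left side has $|\Gamma|$ nodes per unit volume. In other words, we can buy the frequencies in a coset $w+\Gamma$ at the price $|\Gamma|$. It is convenient to work entirely with frequencies.

**Definition 2.1.** A *scheme* is a finite real linear combination $A=\sum_ia_i\mathbf 1_{w_i+\Gamma_i}$ of indicator functions of cosets of full-rank lattices in $\mathbb R^n$, such that $A(0)=1$. Its *density* and *energy* are
$$D(A)=\sum_i|\Gamma_i|,\qquad E_m(A)=\sum_{\zeta\ne0}A(\zeta)^2|\zeta|^{-2m}.$$

**Proposition 2.2.** *Every scheme satisfies* $\overline\nu(n,m)\le D(A)E_m(A)^{1/p}$.

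The proof is a routine cutoff argument, given in Appendix A. Taking $A=\mathbf 1_\Lambda$ recovers the bound $\overline\nu\le\nu_{\rm lat}$.

We will use Siegel's mean value theorem [Si]. If $d\ge2$ and $\Gamma\subset\mathbb R^d$ is a random lattice of prescribed covolume, chosen according to Haar measure, then every nonnegative Borel function $F$ satisfies
$$\mathbb E\sum_{\eta\in\Gamma\setminus\{0\}}F(\eta)=\frac1{|\Gamma|}\int_{\mathbb R^d}F. \tag{2.2}$$
In particular, a given nonzero vector lies in $\Gamma$ with probability $0$.

We also need the beta integral. For $a>0$ and $M>d/2$,
$$\int_{\mathbb R^d}(a+|\eta|^2)^{-M}d\eta=a^{d/2-M}I_d(M),\qquad I_d(M)=\pi^{d/2}\frac{\Gamma(M-d/2)}{\Gamma(M)}. \tag{2.3}$$

## 3. Main theorems

We begin with the lower bound, which holds for all parameters.

**Theorem 3.1.** *For all $n\ge1$ and $m>n/2$,*
$$\underline\nu(n,m)\ge\tfrac14V_n\kappa(p)^n .$$

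*Proof.* Consider a formula with at most $N$ nodes and finite error $e$. Define $r$ by $V_nr^n=2N$, and let $T$ be the set of points of $\mathbb Z^n$ of length at most $r$. Then $|T|=(2+o(1))N$ as $N\to\infty$.

The matrix $M=(S(l-l'))_{l,l'\in T}$ is a sum of at most $N$ matrices of rank one, and its diagonal entries equal $1$. Since $M-I$ acts as $-I$ on the kernel of $M$,
$$|T|-N\le\|M-I\|_{\rm HS}^2=\sum_{k\ne0}|S(k)|^2\,|T\cap(T+k)|. \tag{3.1}$$

Put $y=|k|^2/(4r^2)$. The intersection in (3.1) is empty if $y>1$. Otherwise it lies in the ball of radius $r\sqrt{1-y}$ about $k/2$, so it has at most $2N\big((1-y)^{n/2}+o(1)\big)$ points, uniformly in $k$. The maximum of $y^p(1-y)$ on $[0,1]$ is $1/B$, where $B=(p+1)^{p+1}/p^p$. Hence
$$|k|^{2m}\,|T\cap(T+k)|\le(2+o(1))N(2r)^{2m}B^{-n/2}.$$
Substituting this into (3.1) and using (1.1), we obtain
$$e^2\ge(\tfrac12-o(1))(2r)^{-2m}B^{n/2}.$$
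Taking $p$-th roots gives $Ne^{n/m}\ge(2^{-1-1/p}-o(1))V_n\kappa(p)^n$, and $2^{-1-1/p}\ge1/4$. ∎

Our main result is that this bound is essentially attained.

**Theorem 3.2.** *For each $p\ge3$ there are constants $C$ and $\gamma$, with $1\le\gamma<\sqrt2$, such that for all sufficiently large $n$,*
$$\overline\nu(n,pn/2)\le n^C\,\gamma^{n/(2p)}\,V_n\kappa(p)^n .$$
*If $p+1$ is a power of two, then $\gamma=1$.*

We prove this in Section 5, where $\gamma$ is given explicitly.

To compare our formulas with more familiar ones, let $\nu_+(n,m)$ be defined like $\underline\nu(n,m)$, but using only nonnegative weights.

**Theorem 3.3.** *There is an $n_0$ such that for all $n\ge n_0$ and all $m\ge3n/2$,*
$$\overline\nu(n,m)\le0.728^nV_n,\qquad \nu_+(n,m)\ge0.735^nV_n,\qquad \nu_{\rm lat}(n,m)\ge0.757^nV_n .$$

Finally, lattices already fail to be optimal in low dimensions.

**Theorem 3.4.** *If $n\ge4$ and $m\ge10^9n$, then $\overline\nu(n,m)<\nu_{\rm lat}(n,m)$.*

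This includes dimensions $8$ and $24$. We have made no attempt to optimize the constant $10^9$.

## 4. Cancelling one frequency

We prove Theorem 3.4 first, because it shows the basic step in its simplest form. A frequency $\xi$ can be cancelled by a coset that stays outside the open ball of radius $|\xi|$. Such a coset can be very cheap, because it may be arbitrarily fine along the hyperplane tangent to the ball at $\xi$.

*Proof of Theorem 3.4.* Let $\Lambda$ be a lattice of covolume $1$ that minimizes $Z=\sum_{\zeta\in\Lambda\setminus\{0\}}|\zeta|^{-2m}$. It exists by Mahler's compactness theorem. Let $\xi$ be a shortest nonzero vector of $\Lambda$, and put $s=|\xi|$. Let $\Gamma\subset\xi^\perp$ be a cubic lattice of rank $n-1$ and covolume $\varepsilon$. The coset
$$K=\xi+(2\mathbb Z\xi\oplus\Gamma)$$
contains $\xi$ and $-\xi$, but not $0$.

Write $U=\sum_{\zeta\in K}|\zeta|^{-2m}$ and $I=I_{n-1}(m)$. As $\varepsilon\to0$, the sum over $\Gamma$ becomes a Riemann sum, and (2.3) gives
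$$\varepsilon U\to I\,s^{n-1-2m}\sum_{k\in\mathbb Z}|2k+1|^{n-1-2m}.$$
The last sum is at most $\pi^2/4$. Thus $U\le3Is^{n-1-2m}/\varepsilon$ for small $\varepsilon$.

Consider the scheme $A=\mathbf 1_\Lambda-t\mathbf 1_K$ with $t=2s^{-2m}/U$. It has density $1+2s\varepsilon$, and
$$E_m(A)\le Z-4ts^{-2m}+t^2U=Z-\frac{4s^{-4m}}U\le Z-\frac{4\varepsilon s^{1-n-2m}}{3I}.$$
Comparing the terms of first order in $\varepsilon$, we see that $D(A)^pE_m(A)<Z$ for small $\varepsilon$, provided
$$\tfrac32\,p\,I\,s^n\cdot s^{2m}Z<1. \tag{4.1}$$
By Proposition 2.2, it suffices to verify (4.1).

Minkowski's theorem gives $s^n\le2^n/V_n$. For $u\ge1$, a volume count shows that $\Lambda$ has at most $(2u+1)^n\le(3u)^n$ points of length at most $us$. Hence
$$s^{2m}Z\le\int_1^\infty(3u)^n\,2m\,u^{-2m-1}\,du=3^n\frac{2m}{2m-n}\le2\cdot3^n .$$
Next, $\Gamma(n/2+1)\le(n/2)^{n/2}$, and for $b=(n-1)/2$ we have $\Gamma(m)/\Gamma(m-b)\ge(m-b-1)^b\ge(m/2)^b$. It follows that
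$$I/V_n\le\sqrt{n/(2\pi)}\,(n/m)^{(n-1)/2}.$$
The left side of (4.1) is therefore at most
$$6\sqrt{n/(2\pi)}\;6^n(n/m)^{(n-3)/2}\le12^n(n/m)^{n/8},$$
where we have used $n\ge4$. This is less than $1$, because $m/n>12^8$. ∎

The exponent $(n-3)/2$ shows why the argument stops at dimension $4$.

## 5. Cancelling many frequencies

We now prove Theorem 3.2. Throughout this section $p\ge3$ is fixed, $m=pn/2$, and $n$ is large. Implied constants, and constants denoted by $C$, depend only on $p$ and may change from line to line.

We will cancel exponentially many frequencies, so we must decide how much to spend on each. For $q>0$ and $a>0$, put
$$c_q=\frac{q^q}{4(q+1)^{q+1}},\qquad g_q(a)=c_qa^{-q}.$$
The graph of $g_q$ is tangent to the line $(1-a)/4$. The price paid for a frequency of squared length $a$ will be of the form $V_ng_q(a)^{n/2}$. The following lemma shows that these prices are consistent from one step to the next.

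**Lemma 5.1.** *Fix $q>0$ and an integer $i\ge0$. For large $n$ and all $a\ge1/16$,*
$$\int_{\mathbb R^{n-i}}g_{2q+1}(a+|\eta|^2)^{n/2}\,d\eta\le n^{O(1)}V_n\,g_q(a)^n,$$
*where the implied constant depends only on $q$ and $i$.*

*Proof.* Let $M=(2q+1)n/2$. By (2.3), the integral equals $c_{2q+1}^{n/2}\,a^{-qn-i/2}I_{n-i}(M)$. Stirling's formula gives
$$I_{n-i}(M)\le n^{O(1)}V_n\left(\frac{(2q)^{2q}}{(2q+1)^{2q+1}}\right)^{n/2}.$$
To finish, note that $a^{-i/2}\le4^i$ and
$$c_{2q+1}\frac{(2q)^{2q}}{(2q+1)^{2q+1}}=\frac{(2q)^{2q}}{4(2q+2)^{2q+2}}=c_q^2 .\qquad∎$$

Iterating $q\mapsto2q+1$ from $0$ produces the numbers $q_i=2^i-1$. This is the source of the special ratios in Theorem 3.2. For other values of $p$ we interpolate at the last step.

Choose $j\ge2$ with $q_j\le p<q_{j+1}$, and put $p'=(p-1)/2$. Then $1\le p'<q_j$. Define $\alpha\in(0,1]$ and $\gamma>0$ by
$$\alpha p+(1-\alpha)p'=q_j,\qquad \gamma^{(1+\alpha)/2}=\frac{c_p^\alpha\,c_{p'}^{1-\alpha}}{c_{q_j}} .$$

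**Lemma 5.2.** *We have $1\le\gamma<\sqrt2$, and $\gamma=1$ if $p=q_j$. For all $a>0$,*
$$\min\big(\gamma^{-1}g_p(a),\ \gamma^{-1/2}g_{p'}(a)\big)\le g_{q_j}(a).$$

*Proof.* The right side is the geometric mean of the two terms on the left, with weights $\alpha$ and $1-\alpha$. This proves the inequality. If $p=q_j$, then $\alpha=1$ and so $\gamma=1$.

The second derivative of $q\mapsto\log c_q$ is $1/(q(q+1))$. It is positive, so $\gamma\ge1$. Since $p-p'=p'+1$ and $p'\ge1$, the error of linear interpolation satisfies
$$\frac{1+\alpha}2\log\gamma\le\frac{\alpha(1-\alpha)}2\cdot\frac{(p'+1)^2}{p'(p'+1)}\le\alpha(1-\alpha).$$
Hence $\log\gamma\le2\alpha(1-\alpha)/(1+\alpha)\le6-4\sqrt2<\tfrac12\log2$. ∎

Define
$$\beta=\gamma^{-1}g_p,\qquad
b_i=\begin{cases}g_{q_i},&1\le i\le j,\\ \beta,&i=j+1,\end{cases}\qquad
h_i=\begin{cases}g_{q_i},&1\le i<j,\\ \gamma^{-1/2}g_{p'},&i=j.\end{cases}$$
Informally, $\beta$ measures the cost of leaving a frequency alone, $h_i$ measures the price of cancelling it at step $i$, and $b_i$ is the allowance at that step.

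Fix $\rho\ge1$, depending only on $p$, such that $\beta(a)\le b_i(a)$ for all $a\ge\rho^2$ and all $i$. This is possible because each ratio $\beta/b_i$ either tends to $0$ at infinity or is identically $1$.

### The tree

We build a rooted tree. A vertex $v$ at level $i$ carries an $i$-dimensional subspace $W_v\subset\mathbb R^n$ and a frequency $w_v\in W_v$. The root has level $0$, with $W=\{0\}$ and $w=0$.

Each vertex is either *active* or a *leaf*, and the root is active. An active vertex $v$ also carries a lattice $\Gamma_v$ of full rank in $W_v^\perp$. It has one child for each nonzero $\eta\in\Gamma_v$, with subspace $W_v+\mathbb R\eta$ and frequency $w_v+\eta$. Note that
$$|w_v+\eta|^2=|w_v|^2+|\eta|^2 .$$

Let $v$ have level $i\ge1$, and write $a=|w_v|^2$. We give $v$ the weight
$$\omega(v)=\min\big(\beta(a),b_i(a)\big)^{n/2}.$$
If $\beta(a)\le b_i(a)$, then $v$ is a leaf. Otherwise $v$ is active, and we choose $\Gamma_v$ at random according to Haar measure, with fresh randomness and with
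$$|\Gamma_v|=V_nh_i(a)^{n/2}.$$
An active vertex has level at most $j$ and satisfies $|w_v|\le\rho$, so there are only finitely many active vertices. It also satisfies $h_i(a)\le b_i(a)<\beta(a)$; for $i=j$ this follows from Lemma 5.2. Thus every active vertex other than the root satisfies
$$C^{-n}\le h_i(a)^{n/2}\le\omega(v). \tag{5.1}$$

It remains to choose the lattice at the root. Take it at random with covolume $2^{-n}V_n$. By (2.2), the expected number of its nonzero vectors shorter than $1/4$ is $2^{-n}$.

Since $g_1(a)=1/(16a)$, a child of the root with frequency $\xi$ has weight at most $(4|\xi|)^{-n}$. For $|\xi|\ge\rho$, its weight is at most $(4|\xi|)^{-n}(\rho/|\xi|)^{(p-1)n}$. By (2.2), the expected total weight of the children with $|\xi|\ge1/4$ is therefore at most
$$\frac{2^n}{V_n}\cdot nV_n4^{-n}\,(\log4\rho+1)=O(n2^{-n}).$$
By Markov's inequality, we may fix the root lattice so that it has no nonzero vector shorter than $1/4$ and its children have total weight $O(n2^{-n})$. Every vertex other than the root then has $|w_v|\ge1/4$.

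**Lemma 5.3.** *The expected sum of $\omega(v)$ over all vertices other than the root is at most $n^{O(1)}2^{-n}$. Almost surely, different vertices have different frequencies.*

*Proof.* Let $v$ be active at level $i\ge1$, with $|w_v|^2=a$. By (2.2), the conditional expectation of the total weight of its children is at most
$$\frac1{V_nh_i(a)^{n/2}}\int_{\mathbb R^{n-i}}b_{i+1}(a+|\eta|^2)^{n/2}\,d\eta .$$
Apply Lemma 5.1, with $q=q_i$ if $i<j$ and $q=p'$ if $i=j$. In both cases the integral is at most $n^{O(1)}V_nh_i(a)^n$. By (5.1), the children therefore have expected total weight at most $n^{O(1)}\omega(v)$. There are at most $j+1$ levels below the root, which proves the first assertion.

For the second, choose the lattices one at a time. When $\Gamma_v$ is chosen, only countably many frequencies have been assigned. Each of them lies in $w_v+(\Gamma_v\setminus\{0\})$ with probability $0$. ∎

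### The scheme

The lattices $\Gamma_v$ do not have full rank in $\mathbb R^n$, so we complete them. Let $Z_v$ be the lattice generated by an orthonormal basis of $W_v$. Let $\ell\ge2\rho$ be a constant to be chosen, and define
$$A=\sum_{v\text{ active}}(-1)^{\operatorname{level}(v)}\,\mathbf 1_{w_v+(\Gamma_v\oplus\ell Z_v)} .$$

The coset belonging to $v$ is the disjoint union of the point $w_v$, the frequencies of the children of $v$, and the set
$$R_v=w_v+\Gamma_v+\ell\,(Z_v\setminus\{0\}).$$
For the root, $R_v$ is empty. The frequency of each active vertex other than the root occurs in its own coset and in that of its parent, with opposite signs. The sum therefore telescopes:
$$A=\mathbf 1_{\{0\}}+\sum_{v\text{ a leaf}}\pm\mathbf 1_{\{w_v\}}+\sum_{v\text{ active}}\pm\mathbf 1_{R_v}. \tag{5.2}$$
For nonzero $k\in Z_v$, we have $|w_v+\ell k|\ge\ell|k|/2$. In particular $0\notin R_v$, so $A(0)=1$ and $A$ is a scheme.

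*Proof of Theorem 3.2.* We first show that the sets $R_v$ are harmless. Put $U_v=\sum_{\zeta\in R_v}|\zeta|^{-2m}$. If $v$ is active at level $i\ge1$, then by (2.2) and (2.3) the conditional expectation of $U_v$ is at most
$$\sum_{k\in\mathbb Z^i\setminus\{0\}}\left(\Big(\frac{\ell|k|}2\Big)^{-2m}+\frac{I_{n-i}(m)}{|\Gamma_v|}\Big(\frac{\ell|k|}2\Big)^{n-i-2m}\right).$$
Stirling's formula gives $I_{n-i}(m)\le C^nV_n$, and (5.1) gives $|\Gamma_v|\ge C^{-n}V_n$. Since $2m-n\ge2n$ and $i\le j$, the displayed sum is at most $C^n\ell^{-2n}$, with $C$ independent of $\ell$. By (5.1) and Lemma 5.3, the expected number of active vertices is at most $C^n$.

Markov's inequality now gives a tree with distinct frequencies for which
$$\sum_{v\ne\text{root}}\omega(v)\le n^{O(1)}2^{-n},\qquad \sum_{v\text{ active}}U_v\le C^n\ell^{-2n}. \tag{5.3}$$
By (5.1), this tree has at most $C^n$ active vertices. The Cauchy–Schwarz inequality then gives $\sum_vU_v^{1/2}\le C^n\ell^{-n}$. We fix $\ell$, depending only on $p$, so that this is at most $1$.

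The density of $A$ is at most $\ell^j\sum_v|\Gamma_v|$. By (5.1), (5.3), and the choice of the root lattice,
$$D(A)\le n^{O(1)}2^{-n}V_n .$$

A leaf has weight $(c_p/\gamma)^{n/2}|w_v|^{-2m}$. Writing $B=1/(4c_p)=(p+1)^{p+1}/p^p$ as before, we obtain from (5.3) that
$$\sum_{v\text{ a leaf}}|w_v|^{-2m}\le n^{O(1)}(\gamma B)^{n/2}.$$
The leaves have distinct frequencies, and $\gamma B>1$. The triangle inequality applied to (5.2) therefore gives $E_m(A)\le n^{O(1)}(\gamma B)^{n/2}$. Hence
$$D(A)E_m(A)^{1/p}\le n^{O(1)}\gamma^{n/(2p)}V_n\kappa(p)^n, \tag{5.4}$$
and Proposition 2.2 completes the proof. ∎

## 6. Lattices and nonnegative weights

We prove the three inequalities of Theorem 3.3 in turn.

**Arbitrary weights.** Let $A$ be the scheme of Section 5 for $p=3$, and put $m_0=3n/2$. It takes integer values, so every nonzero $\zeta$ in its support satisfies $|\zeta|^{-2m_0}\le E_{m_0}(A)$. It follows that $E_m(A)\le E_{m_0}(A)^{m/m_0}$ for all $m\ge m_0$. By Proposition 2.2 and (5.4),
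$$\overline\nu(n,m)\le D(A)E_{m_0}(A)^{1/3}\le n^{O(1)}V_n(4/27)^{n/6},$$
uniformly in $m\ge m_0$. The first inequality follows, since $(4/27)^{1/6}=0.7274\dots$.

**Nonnegative weights.** Here we use the linear programming argument of Cohn and Elkies [CE], with the roles of space and frequency exchanged. Yudin [Y] used linear programming in a similar way for spherical designs.

By [CE, Proposition 6.1], which recovers a bound of Levenshtein [L], there is a radial function $f$ on $\mathbb R^n$ with the following properties. Both $f$ and $\widehat f$ are continuous and decay like $(1+|x|)^{-n-\delta}$ for some $\delta>0$. We have $f(x)\le0$ for $|x|\ge1$, and $\widehat f\ge0$ everywhere. Finally,
$$\frac{V_nf(0)}{2^n\widehat f(0)}=\frac{j_{n/2}^n}{\Gamma(n/2+1)^2\,4^n},$$
where $j_{n/2}\sim n/2$ is the first positive zero of the Bessel function $J_{n/2}$. By Stirling's formula,
$$\widehat f(0)/f(0)=V_n\big(2\exp(-1)+o(1)\big)^n .$$

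Consider a formula with at most $N$ nodes, nonnegative weights, and finite error $e$. Define $r$ by $r^n=2Nf(0)/\widehat f(0)$. Poisson summation gives
$$G(x):=\sum_{k\in\mathbb Z^n}f(k/r)e^{2\pi i\langle k,x\rangle}=r^n\sum_{l\in\mathbb Z^n}\widehat f(r(x+l)).$$
Thus $G\ge0$ and $G(0)\ge2Nf(0)$. Since the weights are nonnegative and sum to $1$,
$$\sum_kf(k/r)|S(k)|^2=\sum_{i,j}c_ic_jG(x_i-x_j)\ge G(0)\sum_ic_i^2\ge2f(0).$$

On the other hand, $f\le f(0)$ everywhere and $f\le0$ outside the unit ball. Hence $f(k/r)\le f(0)(r/|k|)^{2m}$ for $k\ne0$, and the left side is at most $f(0)(1+r^{2m}e^2)$. We conclude that $e\ge r^{-m}$, so
$$\nu_+(n,m)\ge\frac{\widehat f(0)}{2f(0)}.$$
The second inequality follows, since $2\exp(-1)=0.7357\dots$.

**Lattices.** Kabatiansky and Levenshtein [KL] proved that every sphere packing in $\mathbb R^n$ has density at most $2^{-(0.599+o(1))n}$. If $\Lambda$ has covolume $1$ and minimal length $s$, then $V_n(s/2)^n$ obeys this bound. Keeping only one term of the sum that defines $\nu_{\rm lat}$, we find that
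$$\nu_{\rm lat}(n,m)\ge\min_\Lambda s^{-n}\ge V_n2^{-(0.401+o(1))n}.$$
Since $2^{-0.401}=0.7573\dots$, Theorem 3.3 follows. ∎

## 7. Remaining questions

Each round of cancellation doubles $p+1$, and we do not know how to perform a fraction of a round without loss.

**Question 7.1.** Is $\overline\nu(n,pn/2)=V_n(\kappa(p)+o(1))^n$ for every fixed $p\ge3$?

In Section 4, the gain and the cost have the same order in $m$ when $n=3$, and the cost is larger when $n=2$. A different idea seems to be needed in these dimensions.

**Question 7.2.** Is $\underline\nu(n,m)=\nu_{\rm lat}(n,m)$ for $n=2$ and $n=3$?

## Appendix A. From schemes to formulas

We prove Proposition 2.2. For a complex measure $F$ on $\mathbb R^n/\mathbb Z^n$, write
$$\|F\|^2=\sum_{k\ne0}|k|^{-2m}|\widehat F(k)|^2 .$$
By (1.1), the error of a formula whose weights sum to $1$ is this seminorm of the difference between the formula and Lebesgue measure. Taking real parts does not increase the seminorm, so we may use complex weights.

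Let $A$ be a scheme and $t$ a large integer. By (2.1),
$$\mu_t=\sum_\zeta A(\zeta)e^{2\pi i\langle t\zeta,x\rangle}$$
is a discrete measure on $\mathbb R^n$ with at most $(D(A)+o(1))t^n$ atoms in the unit cube. Let $\lambda_t$ be the uniform probability measure on $t^{-1}\mathbb Z^n/\mathbb Z^n$. Choose a smooth function $\chi$ supported in $(0,1)^n$, with $0\le\chi\le1$ and $\chi=1$ on $[\delta,1-\delta]^n$. Then
$$Q_t=\chi\mu_t+(1-\chi)\lambda_t$$
defines a formula on the torus with at most $(D(A)+2n\delta+o(1))t^n$ nodes, and
$$Q_t-1=\chi(\mu_t-1)+(1-\chi)(\lambda_t-1).$$

We claim that
$$t^{2m}\|\chi(\mu_t-1)\|^2\to\|\chi\|_2^2\,E_m(A). \tag{A.1}$$
The $k$-th Fourier coefficient of $\chi(\mu_t-1)$ is $\sum_{\zeta\ne0}A(\zeta)\widehat\chi(k-t\zeta)$, where $\widehat\chi$ decays rapidly.

First restrict this sum to a finite set of frequencies $\zeta$. As $t\to\infty$, the terms concentrate near the widely separated points $t\zeta$. Parseval's identity gives $\sum_k|\widehat\chi(k-y)|^2=\|\chi\|_2^2$ for every $y\in\mathbb R^n$. The restricted sum therefore satisfies (A.1), with $E_m(A)$ restricted to the same frequencies.

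Now let $X$ be the set of remaining nonzero frequencies in the support of $A$. This support lies in finitely many lattice cosets, so $\sum_{\zeta\in X}|\widehat\chi(k-t\zeta)|$ is bounded uniformly in $k$, $t$, and $X$. We also have
$$\sum_{k\ne0}|k|^{-2m}|\widehat\chi(k-y)|=O(|y|^{-2m})\qquad\text{for }|y|\ge1 .$$
By the Cauchy–Schwarz inequality, the squared seminorm of the part coming from $X$ is
$$O\Big(t^{-2m}\sum_{\zeta\in X}A(\zeta)^2|\zeta|^{-2m}\Big).$$
The sum here can be made arbitrarily small by enlarging the finite set, which proves (A.1).

The same argument applies to the smooth periodic function $1-\chi$, and gives
$$t^{2m}\|(1-\chi)(\lambda_t-1)\|^2\to\|1-\chi\|_2^2\,E_m(\mathbf 1_{\mathbb Z^n}).$$
The total mass of $Q_t$ differs from $1$ by an amount that decays faster than every power of $t$. We correct it by changing one weight. This has negligible effect on the error, because a point mass has finite seminorm when $2m>n$.

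Since $e_N$ is nonincreasing in $N$, letting $t\to\infty$ gives
$$\overline\nu(n,m)\le(D(A)+2n\delta)\Big(E_m(A)^{1/2}+\|1-\chi\|_2\,E_m(\mathbf 1_{\mathbb Z^n})^{1/2}\Big)^{n/m}.$$
Letting $\delta\to0$ completes the proof. ∎
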